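\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{{\cal C}}
\newcommand{\I}{{\cal I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cl}{\mathop{\rm cl}\nolimits}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Semimatroids with symmetry and the signs of their Tutte coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Ardila's basis activity formula for the Tutte polynomial of
a semimatroid to every translative action of an amenable group, and
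more generally to every such action whose non-amenable orbits have
rank at most three. Under the same hypothesis we prove that the
quotient posets of independent sets and of flats are Cohen--Macaulay
over $\QQ$. The number three is optimal. For arbitrary groups, we show
that the coefficient of $x^iy^j$ is non-negative for all translative
actions of rank $r$ if and only if $i \geq r-4$. In particular, the
published assertion that these coefficients are always non-negative is
false.
\end{abstract}

\section{Introduction.}

Ardila \cite[Theorem 9.5]{Ar07} proved that the coefficients of the
Tutte polynomial of a semimatroid count bases by their activities, and
are therefore non-negative. Our aim is to find out how far this
theorem extends when a group acts and central sets are counted up to
symmetry. The setting is that of the \emph{translative actions} of
Delucchi and Riedel \cite{DR18}. The trivial group gives Ardila's
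polynomial, and a lattice acting on a periodic hyperplane arrangement
gives the arithmetic Tutte polynomial of a toric arrangement. The
answer depends on the rank $r$, and on the rank $\nu$ of the set of
orbits which carry no invariant mean. For an amenable group, $\nu=0$.

Section \ref{sec:actions} recalls translative actions and the matroid
on their orbits. Sections \ref{sec:functions} and \ref{sec:four} study
a group acting on a product of sets, which is the case that all others
reduce to. Section \ref{sec:activity} contains the main theorem. When
$\nu \leq 3$, the coefficients of the Tutte polynomial count orbits of
bases by internal and external activity. With no hypothesis on $\nu$,
the coefficient of $x^iy^j$ is non-negative for $i \geq r-4$. Section
\ref{sec:CM} shows that, when $\nu \leq 3$, the quotient posets of
independent sets and of flats are Cohen--Macaulay over $\QQ$.

Section \ref{sec:counter} shows that these bounds cannot be improved.
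An extension of Thompson's circle group acts translatively on a
semimatroid of rank five, with $\nu=4$ and Tutte polynomial
$$x^5+6x-1.$$
From it we obtain a negative coefficient in every position that the
main theorem leaves open. We also show that the interval decomposition
on which Ardila's proof rests has no analog for quotients, even for
finite abelian groups.

We should explain how this relates to earlier work. Non-negativity for
arithmetic matroids is due to D'Adderio and Moci \cite{DM13} and to
Br\"and\'en and Moci \cite{BM14}. Delucchi and Riedel
\cite[Section 7 and Theorem H]{DR18} state that the orbit counts of
\emph{every} translative action satisfy the positivity axiom (P) of
\cite{BM14}, and they state a Crapo-type expansion. Bibby
\cite[Example 12.2]{Bi22} quotes their work for the claim that
quotients of semimatroids never have negative Tutte coefficients. Our
example disproves these statements. Our non-negativity results thus
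determine which part of the claim is true; their proofs do not use it.
The Cohen--Macaulay property was proved by D'Al\`i and Delucchi
\cite{DD21} for \emph{refined} actions, a class of actions of finitely
generated free abelian groups. Reiner \cite[Theorem 2.3.2]{Re92} proved
it for quotients of balanced Cohen--Macaulay simplicial posets by
finite label-preserving groups.

Three of our tools come from the theory of bounded cohomology
\cite{Fr17}: averaging by an invariant mean, the vanishing of the
first cohomology group, and the orientation cocycle of the circle. We
need no results from that theory.

\section{Translative actions.}\label{sec:actions}

Following \cite{DR18}, we allow infinite ground sets.

\begin{defin}
A \emph{semimatroid} consists of a set $S$, a non-empty
finite-dimensional simplicial complex $\C$ with vertex set $S$, and a
function $r:\C\to\NN$ such that, for all $X,Y\in\C$:

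\noindent{\bf (R)} $r$ is a matroid rank function on the subsets of $X$.

\noindent{\bf (CR1)} If $r(X)=r(X\cap Y)$, then $X\cup Y\in\C$.

\noindent{\bf (CR2)} If $r(X)<r(Y)$, then $X\cup y\in\C$ for some
$y\in Y-X$.
\end{defin}

The sets in $\C$ are \emph{central}. We also write $r$ for the largest
rank of a central set. A central set $X$ is \emph{independent} if
$r(X)=|X|$, and a \emph{basis} if moreover $|X|=r$. Its \emph{closure}
is $\cl(X)=\{s \mid X\cup s\in\C,\ r(X\cup s)=r(X)\}$, and it is a
\emph{flat} if $\cl(X)=X$. We use the following facts from
\cite[Section 2]{Ar07}, which carry over by restricting to finite
subsets of $S$. In (CR2) one can choose $y$ so that
$r(X\cup y)=r(X)+1$; we call this (CR2'). Closure is monotone. Adding
finitely many elements of $\cl(X)$ to $X$ gives a central set of rank
$r(X)$.

\begin{defin}\cite{DR18}
An action of a group $G$ on $S$ is \emph{translative} if it preserves
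$\C$ and $r$, it has finitely many orbits on $\C$, and no central set
contains two elements of the same orbit. Its \emph{Tutte polynomial} is
$$
T_{\C,G}(x,y)=\sum_{GX\,\in\,\C/G}(x-1)^{r-r(X)}(y-1)^{|X|-r(X)}.
$$
\end{defin}

For brevity we have made the finiteness condition part of the
definition. Fix a translative action, and let $\Omega=S/G$, a finite
set. The \emph{type} of $X\subseteq S$ is its image
$\ol X\subseteq\Omega$. A \emph{lift} of $A\subseteq\Omega$ is a set
formed by choosing one element from each orbit in $A$. A central set
is a lift of its type, so it has at most one subset of any given type.
In particular its stabilizer $G_X$ fixes it pointwise. Also, $\cl(X)$
has at most $|\Omega|$ elements, so it is central.

The matroid in the next proposition appears in \cite{DR18}. We include
a proof in the form that we need.

\begin{proposition}\label{pr:matroid}
There is a matroid $M$ on $\Omega$ with the following properties.
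\begin{enumerate}
\item[(i)] The independent sets of $\C$ are exactly the lifts of the
independent sets of $M$.
\item[(ii)] $r(X)=r_M(\ol X)$ for all $X\in\C$.
\item[(iii)] If $X\in\C$ and $X'$ is a lift of an independent set of
$M/\ol X$, then $X\cup X'\in\C$.
\end{enumerate}
\end{proposition}

\noindent\emph{Proof.} Let $X$ be independent, $s\in X$ and $g\in G$.
By (CR2'), some $y\in gX$ makes $(X-s)\cup y$ an independent set of
size $|X|$. The orbit of $y$ cannot meet $X-s$, so $y=gs$. Replacing
one element at a time, we see that all lifts of $\ol X$ are
independent. The types of independent sets are closed under taking
subsets, and (CR2') gives the exchange axiom. This proves (i), and
(ii) follows since $r(X)$ is the largest size of an independent subset
of $X$.

For (iii), let $X_0$ be a maximal independent subset of $X$. Then
$X_0\cup X'$ is central by (i), and (CR1) applies to $X$ and
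$X_0\cup X'$. $\Box$

\medskip

An \emph{invariant mean} on a $G$-set is a positive $G$-invariant
linear functional $\mu$ on its bounded real functions, with
$\mu(1)=1$. Every finite $G$-set has one. If $G$ is amenable (for
instance, finite or solvable), then every non-empty $G$-set has one.

\begin{defin}
The \emph{non-amenable rank} $\nu$ of a translative action is the rank
in $M$ of the set of orbits $e\in\Omega$ which have no invariant mean.
\end{defin}

\section{Invariant functions.}\label{sec:functions}

In this section and the next, a group $H$ acts on non-empty sets
$X_1,\ldots,X_n$, with finitely many orbits on their product. For
$A\subseteq[n]$, let $m(A)$ be the number of orbits on
$X_A=\prod_{i\in A}X_i$, and let
$$
h(J)=\sum_{A\subseteq J}(-1)^{|J-A|}m(A).
$$
Then $m(A)=\sum_{J\subseteq A}h(J)$, and therefore
\begin{equation}\label{eq:h}
\sum_{A\subseteq[n]}m(A)(x-1)^{n-|A|}=\sum_{J\subseteq[n]}h(J)\,x^{n-|J|}.
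\end{equation}

Let $V_A$ be the space of $H$-invariant real functions on $X_{[n]}$
which depend only on the coordinates in $A$. It has dimension $m(A)$,
and its elements take finitely many values. Write
$V_{<J}=\sum_{j\in J}V_{J-j}$.

\begin{proposition}\label{pr:split}
Suppose that at most three of the sets $X_i$ have no $H$-invariant
mean. Then there are subspaces $W_J$ such that
$$
V_A=\bigoplus_{J\subseteq A}W_J \qquad \mbox{for all } A\subseteq[n].
$$
In particular, $h(J)=\dim W_J\geq0$.
\end{proposition}

\noindent\emph{Proof.} We first prove that
\begin{equation}\label{eq:meet}
V_J\cap\sum_{j\in J}V_{[n]-j}\ \subseteq\ V_{<J}.
\end{equation}
Let $f\in V_J$, and suppose $f=\sum_{j\in J}f_j$ with
$f_j\in V_{[n]-j}$. When $X_i$ has an invariant mean, let $P_i$ be the
operator which applies it in the $i$th variable. Since the mean is
invariant, $P_i$ maps each $V_A$ into $V_{A-i}$. It is the identity on
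$V_{[n]-i}$. These operators need not commute.

Suppose that $X_i$ has an invariant mean for every $i\notin J$. Apply
the operators $P_i$ with $i\notin J$ in any order. This fixes $f$ and
sends $f_j$ into $V_{J-j}$, so $f\in V_{<J}$.

Otherwise, at most two of the sets $X_j$ with $j\in J$ have no
invariant mean. For each of the other $j\in J$ in turn, apply $1-P_j$
to our equation. This preserves every $V_A$, kills the term $f_j$, and
changes $f$ by an element of $V_{<J}$. We may therefore assume that
the sum has at most two terms. If it has at most one, then clearly
$f\in V_{<J}$. If $f=f_a+f_b$, let $g=\max_{x_a\in X_a}f$. This
function is invariant, so it lies in $V_{J-a}$. Since $f_a$ does not
depend on $x_a$,
$$
f-g=f_b-\max_{x_a\in X_a}f_b,
$$
and the right side does not depend on $x_b$. Hence $f-g\in V_{J-b}$,
and (\ref{eq:meet}) follows.

Now let $W_J$ be any complement of $V_{<J}$ in $V_J$. By induction,
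$V_A=\sum_{J\subseteq A}W_J$. Consider a non-trivial relation
$\sum w_J=0$ with $w_J\in W_J$, and choose $J$ maximal with
$w_J\neq0$. Every other non-zero term lies in $V_{[n]-j}$ for some
$j\in J$. By (\ref{eq:meet}) we get $w_J\in V_{<J}$, a contradiction.
So the sum is direct, and $\dim W_J=h(J)$ by M\"obius inversion.
$\Box$

\section{Four factors.}\label{sec:four}

With four factors, the decomposition of Proposition \ref{pr:split} can
fail, as we will see in Section \ref{sec:counter}. Its numerical
consequence survives for a different reason.

\begin{proposition}\label{pr:four}
For any group $H$, we have $h(J)\geq0$ whenever $|J|\leq4$.
\end{proposition}

\noindent\emph{Proof.} The number $h(J)$ only involves the $X_j$ with
$j\in J$. Proposition \ref{pr:split} covers $|J|\leq3$, so we assume
$J=[n]=[4]$ and write $h=h(1234)$. The letters $i,j,k,l$ will denote
$1,2,3,4$ in some order.

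If $X_l$ is a disjoint union of two non-empty invariant sets, then
$h=h'+h''+h(ijk)$, where $h'$ and $h''$ are computed with these sets
in place of $X_l$. So we may assume that $H$ is transitive on each
factor. Then $h(\emptyset)=1$ and $h(i)=0$. Put
$$
p_{ij}=h(ij)=m(ij)-1\geq0,\qquad q_l=h(ijk)\geq0.
$$
The value of $h(ijk)$ for the stabilizer of a point of $X_l$ is
$h+q_l$. Hence $h+q_l\geq0$, and we may assume that $q_l\geq1$ for all
$l$.

Let $\epsilon$ range over the $p_{ij}+1$ orbits on $X_{ij}$. Let
$a_k(\epsilon)+1$ be the number of orbits on $X_k$ of the stabilizer
of a point of $\epsilon$. This is also the number of orbits on
$X_{ijk}$ lying over $\epsilon$. A smaller stabilizer has at least as
many orbits, so
\begin{equation}\label{eq:a}
a_k(\epsilon)\geq\max(p_{ik},p_{jk}),\qquad
\sum_\epsilon a_k(\epsilon)=m(ijk)-m(ij)=p_{ik}+p_{jk}+q_l.
\end{equation}
At least $(a_k(\epsilon)+1)(a_l(\epsilon)+1)$ orbits on $X_{1234}$ lie
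over $\epsilon$. Therefore
\begin{equation}\label{eq:product}
h+p_{kl}+q_i+q_j=m(1234)-m(ijk)-m(ijl)+m(ij)
\geq\sum_\epsilon a_k(\epsilon)a_l(\epsilon).
\end{equation}

Let $D$ be the graph on $[4]$ whose edges are the pairs $ij$ with
$p_{ij}>0$. Call a pair $ij$ \emph{good} if
$a_k(\epsilon),a_l(\epsilon)\geq1$ for all orbits $\epsilon$ on
$X_{ij}$. By (\ref{eq:a}), the pair $ij$ is good if it is not an edge.
It is also good if each of $k$ and $l$ has a neighbor in $\{i,j\}$.
For a good pair, the inequality $ab\geq a+b-1$ turns
(\ref{eq:product}) into
$$
h+p_{kl}+q_i+q_j\geq p_{ik}+p_{jk}+p_{il}+p_{jl}+q_k+q_l-p_{ij}-1.
$$
There are three splittings $ij|kl$ of $[4]$ into pairs. Give $ij|kl$
the weight $s=p_{ij}+p_{kl}$, and let $s',s''$ be the other two
weights. If $ij$ and $kl$ are both good, then adding their
inequalities gives
\begin{equation}\label{eq:good}
h\geq s'+s''-s-1.
\end{equation}
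We distinguish four cases.

\medskip

\noindent\emph{Case 1: $D$ has no edges.} Choose the labels so that
$q_k\geq q_l\geq q_i\geq q_j$. Then (\ref{eq:product}) says that
$h\geq q_kq_l-q_i-q_j$, which is non-negative if $q_k\geq2$. Otherwise
all the $q$'s equal $1$, and $m(1234)=5+h$. Each $X_{ijk}$ has two
orbits, and so divides the orbits on $X_{1234}$ into two classes. Any
two of these four divisions have all four intersections non-empty,
because $H$ is transitive on the product of the two factors they
share. If $h<0$, we would have four different divisions of a
four-element set into two pairs. There are only three.

\medskip

\noindent\emph{Case 2: $D$ has an edge, and some splitting has weight
$0$.} Both pairs of that splitting are good, and (\ref{eq:good}) gives
$h\geq s'+s''-1\geq0$.

\medskip

In the remaining cases all three weights are positive. Three edges,
one from each splitting, meet pairwise, so they form a star or a
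triangle.

\medskip

\noindent\emph{Case 3: $D$ contains a star with three edges.} The
pairs containing its center are good. A pair of leaves is good unless
it is the only edge of $D$ between leaves. So at least two splittings
consist of good pairs. If their weights are $s$ and $s'$, then
averaging the two instances of (\ref{eq:good}) gives
$h\geq s''-1\geq0$.

\medskip

\noindent\emph{Case 4: $D$ is a triangle together with an isolated
vertex.} Say that the triangle is $123$, and that
$q_1\leq q_2,q_3$. For an orbit $\tau$ on $X_{123}$, let $c(\tau)+1$
be the number of orbits on $X_{1234}$ over it. Then
$$
\sum_\tau c(\tau)=m(1234)-m(123)=h+q_1+q_2+q_3.
$$
Fix orbits $\epsilon$ on $X_{12}$ and $\epsilon'$ on $X_{13}$, and put
$a=a_4(\epsilon)$ and $b=a_4(\epsilon')$. We claim that the orbits
$\tau$ lying over both of them contribute at least $a+b$ to this sum.

There is at least one such $\tau$, since $H$ is transitive on $X_1$.
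Each one has $c(\tau)\geq\max(a,b)$, which proves the claim if there
are two or more. Suppose there is only one. Since $H$ is transitive on
$X_{14}$, an orbit on $X_{124}$ over $\epsilon$ and an orbit on
$X_{134}$ over $\epsilon'$ are always projections of a common orbit on
$X_{1234}$. That orbit must lie over $\tau$. Hence
$c(\tau)+1\geq(a+1)(b+1)$, and the claim holds again.

Summing over $\epsilon$ and $\epsilon'$ and using (\ref{eq:a}), we get
$$
h+q_1+q_2+q_3\geq m(13)\,q_3+m(12)\,q_2\geq2q_2+2q_3.
$$
Thus $h\geq q_2+q_3-q_1>0$. $\Box$

\section{Basis activity.}\label{sec:activity}

We return to a translative action of $G$ on $\C$, and fix a linear
order on $\Omega$. Let $B$ be a basis of a matroid $N$ on an ordered
set. As usual, $I(B)$ is the set of elements of $B$ which are smallest
in their fundamental cocircuit, and $E(B)$ is the set of elements
outside $B$ which are smallest in their fundamental circuit. The
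following is classical \cite{Cr69,Bj92}.

\begin{lemma}\label{l:crapo}
The intervals $[B-I(B),\,B\cup E(B)]$ partition the subsets of the
ground set of $N$, and $E(B)$ lies in the closure of $B-I(B)$. The
intervals can be listed so that each initial union of them is closed
under taking subsets.
\end{lemma}

\noindent\emph{Proof.} For the first sentence see also
\cite[Proposition 9.11 and Lemma 9.12]{Ar07}. For the second, use
induction and let $e$ be the largest element. If $e$ is a loop or an
isthmus, the intervals are those of $N-e$, multiplied by
$\{\emptyset,\{e\}\}$. Otherwise $e$ is never active. We then list the
intervals of $N-e$, followed by those of $N/e$ with $e$ added to every
set. $\Box$

\medskip

We now lift these intervals to $\C$. With Section \ref{sec:CM} in
mind, we do so relative to a central set $Y$. Let
$\C_Y=\{X\subseteq S-Y\mid X\cup Y\in\C\}$. Given a basis $B$ of
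$M/\ol Y$ and a lift $Z$ of $B-I(B)$, the set $Y\cup Z$ is central by
Proposition \ref{pr:matroid}. Define
$$
L(Z)=\{s\in\cl(Y\cup Z)\mid \ol s\in E(B)\}.
$$
The group $G_{Y\cup Z}$ fixes $L(Z)$ pointwise, since it preserves the
central set $\cl(Y\cup Z)$.

\begin{lemma}\label{l:lift}
The sets in $\C_Y$ whose type lies in $[B-I(B),\,B\cup E(B)]$ are
exactly the sets $X=Z\cup U\cup Q$, where $Z$ is a lift of $B-I(B)$,
$U$ is a lift of a subset of $I(B)$, and $Q\subseteq L(Z)$. For such a
set, $r(X\cup Y)=r(Y)+|Z|+|U|$.
\end{lemma}

\noindent\emph{Proof.} Given $Z$, $U$ and $Q$, the set $Y\cup Z\cup U$
is central of rank $r(Y)+|Z|+|U|$ by Proposition \ref{pr:matroid}, and
$Q$ lies in its closure. Conversely, let $X\in\C_Y$ have its type in
the interval, and split it as $Z\cup U\cup Q$ according to type. For
$s\in Q$, the set $Y\cup Z\cup s$ is central. By Lemma \ref{l:crapo}
and Proposition \ref{pr:matroid}(ii), it has the same rank as
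$Y\cup Z$. Hence $s\in L(Z)$. $\Box$

\medskip

For the rest of this section, $Y=\emptyset$. For each basis $B$ of
$M$, choose one representative $Z$ of each $G$-orbit of lifts of
$B-I(B)$. To the pair $(B,Z)$ we attach the action of $H=G_Z$ on the
sets $e\in I(B)$, each of which is a $G$-orbit in $S$. It has finitely
many orbits on their product, so Section \ref{sec:functions} applies.
We write $m_Z$ and $h_Z$ for its functions $m$ and $h$.

The $G_Z$-orbits on this product correspond to the $G$-orbits of those
bases of type $B$ which contain a translate of $Z$. Every orbit of
bases of $\C$ arises in this way from exactly one pair $(B,Z)$. For
each pair, fix a linear order on its orbits, and let
$$
F_k=\sum_{J\subseteq I(B),\ |J|\leq k}V_J.
$$
These are the sums of invariant functions of at most $k$ coordinates
each.

\begin{defin}\label{def:activity}
Let $\beta$ be an orbit of bases belonging to the pair $(B,Z)$. Its
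\emph{degree} is the least $k$ such that some function in $F_k$ is
non-zero at $\beta$ and vanishes at all earlier orbits. The
\emph{internal} and \emph{external activities} of $\beta$ are
$$
i(\beta)=|I(B)|-\deg\beta,\qquad e(\beta)=|L(Z)|.
$$
\end{defin}

\begin{theorem}\label{th:main}
Let $G$ act translatively on a semimatroid $\C$ of rank $r$.
\begin{enumerate}
\item[(i)] If $\nu\leq3$, then
$$
T_{\C,G}(x,y)=\sum_{\beta\ \mathrm{orbit\ of\ bases}}x^{i(\beta)}y^{e(\beta)}.
$$
In particular, all coefficients are non-negative.
\item[(ii)] For any value of $\nu$, the coefficient of $x^iy^j$ in
$T_{\C,G}$ is non-negative whenever $i\geq r-4$.
\end{enumerate}
\end{theorem}

When $G$ is trivial, $M$ is the matroid $M_\C$ of \cite{Ar07} and
every degree is $0$. By Lemma \ref{l:lift}, $L(Z)$ consists of the
$e\in E(B)$ for which $B\cup e$ is central. So our activities are
Ardila's, and part (i) becomes his Theorem 9.5.

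\medskip

\noindent\emph{Example.} Let $\ZZ^2$ translate the lines $u+v=c$,
$u-v=c$ and $u=c$, for $c\in\ZZ$. Call these three orbits $1$, $2$ and
$3$. There are two orbits of central sets of type $12$, and one of
every other type, so
$$
T_{\C,G}=(x-1)^2+3(x-1)+4+(y-1)=x^2+x+y+1.
$$
For $B=12$ we have $I(B)=12$, and $F_0=F_1$ consists of the constants.
The two orbits of this type have degrees $0$ and $2$, and contribute
$x^2+1$. The orbits of types $13$ and $23$ contribute $x$ and $y$.

\medskip

\noindent\emph{Proof of Theorem \ref{th:main}.} We group central sets
by the intervals of $M$, as is done for arithmetic matroids in
\cite{BM14}. By Lemma \ref{l:lift}, an orbit of central sets is
specified by a pair $(B,Z)$, a $G_Z$-orbit of lifts $U$ of some
$A\subseteq I(B)$, and a subset $Q\subseteq L(Z)$. It contributes
$(x-1)^{|I(B)|-|A|}(y-1)^{|Q|}$. Summing over $Q$ and using
(\ref{eq:h}), we obtain
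\begin{equation}\label{eq:expansion}
T_{\C,G}(x,y)=\sum_{(B,Z)}y^{|L(Z)|}\sum_{J\subseteq I(B)}
h_Z(J)\,x^{|I(B)|-|J|}.
\end{equation}
The terms containing $x^i$ have $|J|=|I(B)|-i\leq r-i$. Proposition
\ref{pr:four} now gives (ii).

Suppose $\nu\leq3$. Since $I(B)$ is independent, at most three of its
members have no $G$-invariant mean. A $G$-invariant mean is also
$G_Z$-invariant, so Proposition \ref{pr:split} applies and gives
$\dim F_k=\sum_{|J|\leq k}h_Z(J)$. On the other hand, the orbits of
degree at most $k$ are the pivot positions of an echelon basis of
$F_k$, so there are $\dim F_k$ of them. Thus exactly
$\sum_{|J|=k}h_Z(J)$ orbits belonging to $(B,Z)$ have degree $k$.
Substituting into (\ref{eq:expansion}) gives (i). $\Box$

\begin{corollary}\label{cor:amenable}
The formula of Theorem \ref{th:main}(i) holds for every translative
action of an amenable group. It also holds for every group of affine
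transformations which acts translatively on a hyperplane arrangement,
over any field.
\end{corollary}

\noindent\emph{Proof.} In both cases $\nu=0$. For the second, the
hyperplanes in one orbit are disjoint, hence parallel. The group
permutes them through the affine group of a line, which is solvable.
$\Box$

\section{Cohen--Macaulay quotients.}\label{sec:CM}

Let $\I(\C)$ and $K(\C)$ be the posets of independent sets and of
flats of $\C$. Their quotients are ordered by $GX\leq GY$ if
$gX\subseteq Y$ for some $g\in G$. Recall that a finite poset $P$ with
a minimum is \emph{Cohen--Macaulay over $\QQ$} if, after adjoining a
maximum $\hat1$, it is graded and each open interval has reduced
rational homology only in its top dimension.

\begin{theorem}\label{th:CM}
If $\nu\leq3$, then $\I(\C)/G$ and $K(\C)/G$ are Cohen--Macaulay over
$\QQ$.
\end{theorem}

\noindent\emph{Proof.} A central set has at most one subset of each
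type. It follows that, in either quotient, the interval below $GY$ is
isomorphic to the interval below $Y$. It also follows that the
elements above $GY$ correspond to the $G_Y$-orbits of elements above
$Y$. The lower intervals are Boolean algebras or geometric lattices,
which are Cohen--Macaulay \cite{Bj92}. All maximal elements have rank
$r$ by (CR2'). So it remains to show that each interval $(GY,\hat1)$
has reduced homology only in dimension $r-r(Y)-1$. We may use real
coefficients.

For any $Y\in\C$, the poset $\C_Y/G_Y$ is the face poset of a regular
cell complex whose cells are simplices. Its augmented cochain complex
consists of the $G_Y$-invariant functions on $\C_Y$, graded by $|X|$,
with
$$
(df)(X)=\sum_{s\in X}(-1)^{|\{e\in\ol X\,:\,e<\ol s\}|}f(X-s).
$$
We claim that it has cohomology only in degree $|X|=r-r(Y)$.

List the intervals of $M/\ol Y$ as in Lemma \ref{l:crapo}. Sorting
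cells by type gives a filtration by subcomplexes. By the long exact
sequences, it is enough to prove the claim for each relative complex.
The one belonging to a basis $B$ consists of the invariant functions
on the sets $Z\cup U\cup Q$ of Lemma \ref{l:lift}. It is a direct sum
over representatives $Z$ of the $G_Y$-orbits of lifts of $B-I(B)$.

Fix $Z$, and let $V_A$ be defined by the action of $G_{Y\cup Z}$ on
the members of $I(B)$. The summand of $Z$ has one copy of $V_A$ for
each $A\subseteq I(B)$ and each $Q\subseteq L(Z)$, and its
differential consists of signed inclusions. The set $I(B)$ is
independent in $M$, so Proposition \ref{pr:split} applies. It splits
this summand further into one piece for each $J\subseteq I(B)$. That
piece is the tensor product of $W_J$ with the cochain complex of the
Boolean interval
$$
[\,(B-I(B))\cup J,\ B\cup\ol{L(Z)}\,].
$$
Such a complex is exact unless the interval has just one element. In
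that case the element is $B$, whose size is $r-r(Y)$. This proves the
claim.

If $Y$ is independent, the same argument applies to the subcomplex of
those $X$ for which $X\cup Y$ is independent: we keep only the terms
with $Q=\emptyset$. This settles $\I(\C)/G$.

If $Y$ is a flat, consider the maps $X\mapsto\cl(X\cup Y)$ and
$F\mapsto F-Y$ between the non-empty sets in $\C_Y$ and the flats
strictly containing $Y$. They are order-preserving and
$G_Y$-equivariant. One composite lies above the identity, and the
other equals the identity. The same is true of the induced maps on
orbits, so these are homotopy equivalences. The claim now settles
$K(\C)/G$. $\Box$

\medskip

The field matters here: Pagaria and Paolini \cite{PP21} found toric
arrangements for which neither poset is Cohen--Macaulay in
characteristic $5$.

\section{Counterexamples.}\label{sec:counter}

Given disjoint non-empty sets $X_1,\ldots,X_n$, call a subset of their
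union central if it has at most one element in each $X_i$, and let its
rank be its size. This is a semimatroid, the \emph{join} of the $X_i$;
it describes $n$ families of parallel hyperplanes in independent
directions. An action on the sets $X_i$ with finitely many orbits on
their product is translative on the join, and its Tutte polynomial is
(\ref{eq:h}).

\begin{theorem}\label{th:negative}
There is a finitely presented group $G$ with the following property.
For all integers $r,i,j\geq0$ with $i\leq r-5$, it has a translative
action with $\nu=4$ on a countable semimatroid of rank $r$, such that
the coefficient of $x^iy^j$ in the Tutte polynomial is $-1$.
\end{theorem}

Let $\Gamma$ be Thompson's circle group. It consists of the
orientation-preserving homeomorphisms of $\RR/\ZZ$ which are given, on
finitely many arcs with dyadic endpoints, by maps $t\mapsto2^ct+d$
with $c\in\ZZ$ and $d\in\ZZ[1/2]$. We need two facts from
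\cite{CFP96}: the group $\Gamma$ is finitely presented, and any
interval with dyadic endpoints can be mapped onto any other by a
piecewise linear homeomorphism of this kind. Let $G$ be generated by
$\Gamma$ and the reflection $t\mapsto-t$. It contains $\Gamma$ with
index two, so it is also finitely presented.

Let $X_1,X_2,X_3,X_4$ be the sets of rational points of the circle
whose reduced denominators have odd part $1,3,5,11$, respectively.
These sets are disjoint, dense and $G$-invariant. Let $X_5$ consist of
the two orientations of the circle.

\begin{lemma}\label{l:cyclic}
For $A\subseteq[4]$, two tuples in $X_A$ lie in the same
$\Gamma$-orbit if and only if they have the same cyclic order.
\end{lemma}

\noindent\emph{Proof.} Clearly $\Gamma$ preserves cyclic order. For
the converse, let $t,t'\in X_k$, and let $q\in\{1,3,5,11\}$ be the odd
part of their denominators. Then $qt$ and $qt'$ are units in
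$\ZZ[1/2]/q\ZZ[1/2]=\ZZ/q\ZZ$. The unit group is generated by $2$, so
$t'=2^ct+d$ for some $c\in\ZZ$ and $d\in\ZZ[1/2]$. Given two tuples,
use these affine maps on small arcs with dyadic endpoints around the
points of the first tuple. If the cyclic orders agree, the second fact
above extends them over the complementary arcs to an element of
$\Gamma$. $\Box$

\medskip

\noindent\emph{Proof of Theorem \ref{th:negative}.} Let $G$ act on the
join of $X_1,\ldots,X_5$, and let $A\subseteq[4]$. By Lemma
\ref{l:cyclic}, the $G$-orbits on $X_{A\cup5}$ are the cyclic orders
of $A$. The $G$-orbits on $X_A$ are the cyclic orders of $A$ up to
reversal. Their numbers are as follows.
\begin{center}
\begin{tabular}{|c|ccccc|}
\hline
$|A|$ & 0 & 1 & 2 & 3 & 4\\
\hline
$m(A)$ & 1 & 1 & 1 & 1 & 3\\
$m(A\cup5)$ & 1 & 1 & 1 & 2 & 6\\
\hline
\end{tabular}
\end{center}
Therefore
\begin{eqnarray*}
T_{\C,G}&=&(x-1)^5+5(x-1)^4+10(x-1)^3+10(x-1)^2+11(x-1)+6\\
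&=&x^5+6x-1.
\end{eqnarray*}
Now add to the join $i$ one-element sets and $r-i-5$ two-element sets,
and then adjoin $j$ loops. Let $G$ fix all the new elements. The
resulting action has rank $r$ and Tutte polynomial
$$
(x^5+6x-1)\,x^i\,(x+1)^{r-i-5}\,y^j,
$$
in which $x^iy^j$ has coefficient $-1$. Only four orbits are infinite,
so $\nu\leq4$. Equality holds by Theorem \ref{th:main}(i). $\Box$

\medskip

In the example of rank five, every subset of $\Omega$ is the type of a
central set, and $M$ is the free matroid. The constant term
$\sum_{A\subseteq[5]}(-1)^{5-|A|}m(A)=-1$ is one of the sums that
axiom (P) of \cite{BM14,DR18} requires to be non-negative. Together
with Theorem \ref{th:main}, we have a complete answer to the question
of signs.

\begin{corollary}
Let $r,i,j,d$ be non-negative integers. The coefficient of $x^iy^j$ is
non-negative for all translative actions of rank $r$ with $\nu\leq d$
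if and only if $d\leq3$ or $i\geq r-4$.
\end{corollary}

\noindent\emph{Example.} The conclusions of Theorems \ref{th:main}(i)
and \ref{th:CM} already fail in rank four. Let $\Gamma$ act on the
join of $X_1,\ldots,X_4$. Here $M$ is free, and the last row of the
table gives $T_{\C,\Gamma}=x^4+4x+1$. Let $o_{ijk}=\pm1$ be the
orientation of the points in $X_i,X_j,X_k$. These functions satisfy
the cocycle relation
$$
o_{234}-o_{134}+o_{124}-o_{123}=0.
$$
The space $F_2$ consists of the constants, and $F_3$ is spanned by the
constants and the four functions $o_{ijk}$. So at most three orbits of
bases have internal activity $1$, although the coefficient of $x$ is
$4$. Moreover, $o$ is a $2$-cocycle on the three-dimensional complex
$\C/\Gamma$. It is not a coboundary, since the two triangles of type
$123$ have the same edges and $o$ takes different values on them.
Hence $\I(\C)/\Gamma=K(\C)/\Gamma$ is not Cohen--Macaulay over $\QQ$.

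\medskip

Finally, one may ask why Definition \ref{def:activity} uses linear
algebra. For the trivial group, Ardila
\cite[Proposition 9.11]{Ar07} partitions $\C$ into intervals with one
basis in each, and reads the activities from their endpoints. This is
not possible for quotients.

\begin{proposition}\label{pr:nopartition}
There is a translative action of $G=\FF_2^5$ on a finite semimatroid
$\C$ of rank nine such that $\C/G$ has no partition into intervals,
each containing exactly one orbit of bases.
\end{proposition}

\noindent\emph{Proof.} Let $P\subset\FF_2^3$ be the plane of vectors
of even weight. Its three non-zero vectors add up to zero, and their
supports are the three $2$-subsets of $[3]$. Let
$$
U=\{(a,b,a+b)\mid a,b\in P\}\subset\FF_2^9,
$$
and let $G=U^\perp$ act by translation on the join of nine copies of
$\FF_2$. For $A\subseteq[9]$, put
$U_A=\{u\in U\mid\supp u\subseteq A\}$. The projection of $G$ to
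$\FF_2^A$ is the annihilator of $U_A$. So the elements of $\C/G$ are
the pairs $(A,\phi)$ with $\phi\in U_A^*$, ordered by restriction. The
orbits of bases are the maximal elements, that is, the functionals on
$U$.

Suppose that a partition exists, and let $J(\phi)$ be the type of the
bottom of the interval whose top is $\phi\in U^*$. For each $A$,
restriction is a bijection from $\{\phi\mid J(\phi)\subseteq A\}$ to
$U_A^*$. By M\"obius inversion, the sets $J(\phi)$ are the supports of
the vectors of $U$, each occurring once. Let $\phi_u$ be the
functional with $J(\phi_u)=\supp u$. Then
\begin{equation}\label{eq:distinct}
\mbox{the $\phi_u$ with $u\in U_A$ have distinct restrictions to $U_A$.}
\end{equation}
Adding $\phi_0$ to every $\phi_u$ preserves (\ref{eq:distinct}), so we
may assume that $\phi_0=0$.

Let $u=(a,b,a+b)\neq0$. If $(a',b',a'+b')$ is supported inside
$\supp u$, then $a'\in\{0,a\}$, $b'\in\{0,b\}$ and
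$a'+b'\in\{0,a+b\}$. It follows that $U_{\supp u}=\{0,u\}$, and
(\ref{eq:distinct}) gives $\phi_u(u)=1$.

Next let $u=(a,0,a)$ and $v=(0,b,b)$ with $a,b\neq0$. For
$A=\supp u\cup\supp v$ we have $U_A=\{0,u,v,u+v\}$. By
(\ref{eq:distinct}), exactly one of $\phi_u,\phi_v,\phi_{u+v}$ takes
the value $1$ at both $u$ and $v$. It is not $\phi_{u+v}$, because
$\phi_{u+v}(u+v)=1$. Therefore
$$
\phi_u(v)+\phi_v(u)=1.
$$
Add these equations over the nine choices of $(a,b)$. The three
vectors $u$ add up to zero, and so do the three vectors $v$. By
linearity the left sides add up to $0$, while the right sides add up
to $1$. This is a contradiction. $\Box$

\medskip

The same quotient arises when the preimage of $G$ in $\ZZ^9$
translates the hyperplanes $x_k=c$, for $k\in[9]$ and $c\in\ZZ$. So
the partition can fail even for the independence poset of a toric
arrangement. This strengthens the failure of shellability found for
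these posets in \cite{PP21}.

\end{document}
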